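\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\numberwithin{equation}{section}

\begin{document}

\title{Mode Decay Characterizes Nonlinear Stability in\\ First-Order Relativistic Viscous Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For hyperbolic, causal first-order models of barotropic relativistic viscous fluids, a homogeneous state of any velocity is shown to be nonlinearly stable if and only if the Fourier modes decay in its rest frame. The exact decay rate is $t^{-3/4}$ or, on one face of the stability region, $t^{-3/8}$. This completes the theorem of Freist\"uhler and Sroczinski, {\em J. Math.\ Phys.}\ {\bf 66} (2025), which gives sufficient conditions for states at rest. Under their conditions, we need one derivative less and no smallness in $L^1$. A second theorem treats fluids with any number of conserved charges.
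\end{abstract}

\section{Introduction}
The causal first-order theories of relativistic viscous fluids \cite{ft14,ft18,bem18,bem19,kov,bem22,hk} are usually called stable when the Fourier modes of their linearization at a rest state decay. The known theorems on nonlinear stability ask for more, namely a uniform rate of damping at small and at large wave numbers, in the frame in which the data are posed. This paper shows that for barotropic fluids the usual test is already necessary and sufficient, in every frame.

We consider the models studied by Freist\"uhler and Sroczinski \cite{fs25},
\begin{equation}\label{model}
\partial_\beta(T^{\alpha\beta}+\Delta T^{\alpha\beta})=0,\qquad
T^{\alpha\beta}=\theta p'(\theta)u^\alpha u^\beta+p(\theta)g^{\alpha\beta},
\end{equation}
with temperature $\theta$, 4-velocity $u$, $p',p''>0$, and
\begin{align*}
\Delta T^{\alpha\beta}={}&(\tilde\kappa\dot\theta+\tilde\tau\partial_\gamma u^\gamma)u^\alpha u^\beta
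+(\tilde\omega\dot\theta+\tilde\chi\partial_\gamma u^\gamma)\Pi^{\alpha\beta}
+(\Pi^{\alpha\gamma}u^\beta+\Pi^{\beta\gamma}u^\alpha)(\tilde\nu\partial_\gamma\theta+\tilde\mu\dot u_\gamma)\\
&-\tilde\eta\,\Pi^{\alpha\gamma}\Pi^{\beta\delta}\big(\partial_\delta u_\gamma+\partial_\gamma u_\delta-\tfrac23g_{\gamma\delta}\partial_\epsilon u^\epsilon\big).
\end{align*}
Here $\Pi^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$, the dot is $u^\gamma\partial_\gamma$, and $p$ and the seven coefficients are smooth functions of $\theta$. We set\footnote{In this normalization the linearized system has the form used in \cite{fs25}.}
$$
(\kappa,\omega,\nu)=\frac{(\tilde\kappa,\tilde\omega,\tilde\nu)}{p'},\quad
(\tau,\chi,\mu,\eta)=\frac{(\tilde\tau,\tilde\chi,\tilde\mu,\tilde\eta)}{\theta p'},\quad
\sigma=\chi-\tfrac43\eta,\quad c_s^2=\frac{p'}{\theta p''},
$$
and $K=(\tau+\mu)(\omega+\nu)-\kappa\sigma-\nu\mu$. Following the classification in \cite[Lemma 1]{fs25}, we call the model \emph{hyperbolic near} $\bar\theta$ if $\kappa,\mu,\eta>0$ and one and the same of the conditions
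\begin{itemize}
\item[(i)] $\nu\sigma>0$, $K>0$, $K^2>4\kappa\mu\nu\sigma$,
\item[(ii)] $\kappa\sigma=\nu\mu<0$, $\tau+\mu=\omega+\nu=0$,
\item[(iii)] $\nu=\sigma=0$, $K>0$
\end{itemize}
holds for all $\theta$ near $\bar\theta$. Then $\kappa\mu\beta^2-K\beta+\nu\sigma$ has roots $0\le\beta_1\le\beta_2$, and the largest characteristic speed is $b_{\max}=\max\{\beta_2,\eta/\mu\}^{1/2}$. Causality means $b_{\max}\le1$. Stability will be decided by the values at $\bar\theta$ of
$$
\Delta_1=\beta_*-c_s^2,\qquad \Delta_2=(\beta_*-\beta_1)(\beta_2-\beta_*),\qquad\text{where}\quad
\beta_*=\frac{\tau+\omega+\mu-c_s^{-2}\sigma}{\kappa+c_s^{-2}\mu}.
$$

The unknown is $\psi=u/\theta$, with $\psi$ and $\psi_t$ prescribed on $\{0\}\times\R^3$. Given a homogeneous state $\bar\psi$, we write
$$
\cN_l(t)=\|\psi(t)-\bar\psi\|_{H^{l+1}}+\|\psi_t(t)\|_{H^l},\qquad
\cL=\|\psi(0)-\bar\psi\|_{L^1}+\|\psi_t(0)\|_{L^1}.
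$$
We call $\bar\psi$ \emph{nonlinearly stable} (with index $s>3/2$) if there are $\delta,C>0$ and a function $f(t)\to0$ such that all data with $\cN_s(0)+\cL<\delta$ have a unique global solution, $\psi-\bar\psi\in C^0([0,\infty),H^{s+1})\cap C^1([0,\infty),H^s)$, and
\begin{equation}\label{stab}
\cN_s(t)\le C(\cN_s(0)+\cL),\qquad \cN_0(t)\le f(t)(\cN_s(0)+\cL).
\end{equation}

\begin{theo}\label{T1}
Let $\bar\psi$ have temperature $\bar\theta$ and 3-velocity $V$. Assume that \eqref{model} is hyperbolic near $\bar\theta$ and that $b_{\max}|V|<1$, as is always the case for a causal model. Then $\bar\psi$ is nonlinearly stable, with some index, if and only if
\begin{equation}\tag{S}
\Delta_1\ge0,\qquad\Delta_2\ge0,\qquad\Delta_1+\Delta_2>0,
\end{equation}
that is, if and only if all modes of non-zero wave number decay in the rest frame. More precisely:

(a) Under (S), $\bar\psi$ is nonlinearly stable with every index $s$ in the table below, $\cN_s(t)\to0$, and
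\begin{equation}\label{decay}
\cN_l(t)\le C(1+t)^{-\rho}(\cN_s(0)+\cL).
\end{equation}
\begin{center}
\begin{tabular}{llccc}
case&&$s$&$l$&$\rho$\\ \hline
(S1)&$\Delta_1>0$, and $\Delta_2>0$ or type (ii)&$s>3/2$&$s$&$3/4$\\
(S2)&$\Delta_1=0<\Delta_2$&$s>3/2$&$s$&$3/8$\\
(S3)&$\Delta_2=0<\Delta_1$, type (i) or (iii)&$s>2$&$s-3/2$&$3/4$
\end{tabular}
\end{center}
In case (S1) only $\cN_s(0)$ has to be small, $\cL$ may be large or infinite, and $\cN_s(t)\le C\cN_s(0)$.

(b) The rates are exact. If $\cL<\infty$ and the initial perturbation of $T^{\alpha0}+\Delta T^{\alpha0}$ is integrable with non-zero integral, the solution in (a) satisfies $\liminf_{t\to\infty}t^\rho\|\psi(t)-\bar\psi\|_{L^2}>0$. In case (S3), \eqref{decay} is false for every $l>s-3/2$.

(c) If $\Delta_1<0$ or $\Delta_2<0$, then for every $s>3/2$ there are $\epsilon_0>0$ and perturbations, arbitrarily small in the Schwartz space, for which $\cN_s(t)$ reaches $\epsilon_0$ in finite time.
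\end{theo}

The closest earlier result is \cite[Theorem 1]{fs25}. It treats $V=0$, $s>5/2$ and small $\cL$, with decay of $\cN_{s-1}$. Its conditions (C1) and (C2) are case (S1) for types (i) and (ii), respectively. It is derived from Sroczinski's theorem \cite{sro24} by verifying the uniform dissipativity condition (D) of \cite{fs21}. The extension to moving states is announced in \cite{fs25}, with the analysis of (D) deferred. In cases (S2) and (S3) condition (D) fails and, by (b), so does the estimate stated in \cite{fs25}. Case (S3) is of regularity-loss type in the sense of \cite{ihk}, which also the more recent theory \cite{sro25} excludes. All three cases occur for causal models (Sec.\ 6).

Most of our argument does not need barotropy. Let $\psi$ consist of $u/\theta$ and $m\ge0$ further scalars, and consider $n=m+4$ conservation laws
\begin{equation}\label{gen}
\partial_\beta\big(F^\beta(\psi)-B^{\beta\delta}(\psi)\partial_\delta\psi\big)=0
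\end{equation}
for energy-momentum and $m$ currents. We take them smooth and covariant under Lorentz transformations, including spatial reflections. The first $n'\ge4$ equations are of second order. In the remaining ones, if any, $B$ vanishes, as for the baryon current in \cite{bem22}. $F$ is the flux of a perfect fluid with positive enthalpy and sound speed $c_s>0$. By this we mean in particular that, with $A^\beta=DF^\beta$ at a rest state, $A^0$ is invertible and $(A^0)^{-1}A^1$ has the simple eigenvalues $\pm c_s$ and otherwise only the semi-simple eigenvalue $0$.

By isotropy, the symbol $L'(\lambda,\xi)$ of the linearization at a rest state, acting on modes $e^{\lambda t+i\xi\cdot x}$, splits as
\begin{equation}\label{split}
L'=L_\parallel\oplus D_\perp I_2,\qquad D_\perp=\mu\lambda^2+\lambda+\eta k^2,\qquad k^2=\xi\cdot\xi .
\end{equation}
The second block acts on the velocities orthogonal to $\xi$, and we have divided by the enthalpy. $D_\parallel=\det L_\parallel$ is a polynomial in $\lambda$ and $k^2$. Principal parts are taken row by row. We use the following conditions.
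\begin{itemize}
\item[(H)] For all values of the scalars near those of $\bar\psi$, one has $\mu,\eta>0$, and the principal part of $L_\parallel$ is invertible at $(\lambda,k)=(1,0)$. The roots $\lambda=ibk$ of its determinant have real $b$ and constant multiplicities, equal to the dimensions of the kernels.
\item[(M1)] All zeros $(\lambda,k)\in(\C\times\R)\setminus\{0\}$ of $D_\parallel$ have $\re\lambda<0$.
\item[(M2)] They satisfy $\re\lambda\le-ck^2$ for small $k$.
\item[(M3)] Those that belong to a multiple root $b$ satisfy $\re\lambda\le-c$ for large $k$.
\end{itemize}
(M2) says that the diffusion and sound attenuation constants are positive, and (M3) is void if $L_\parallel$ is strictly hyperbolic. The branches $\lambda(k)$ that belong to simple $b$ are meromorphic at $k=\infty$. So (M1) and (M3) imply that for some $q\ge0$ all zeros satisfy $\re\lambda\le-ck^{-q}$ for large $k$. Again $b_{\max}$ denotes the largest of the speeds $|b|$ and $\sqrt{\eta/\mu}$.

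\begin{theo}\label{T2}
Let \eqref{gen} satisfy (H), and let $\bar\psi$ have velocity $V$ with $b_{\max}|V|<1$.

(a) If (M1)--(M3) hold and $c_s|V|<1$, then $\bar\psi$ is nonlinearly stable with every index $s>3/2+q$. Moreover $\cN_s(t)\to0$, and \eqref{decay} holds with $l=s-3q/4$ and $\rho=3/4$. If $q=0$, only $\cN_s(0)$ has to be small.

(b) If $D_\parallel$ has a zero with $k\in\R$ and $\re\lambda>0$, then $\bar\psi$ is unstable in the sense of Theorem \ref{T1}(c).
\end{theo}

For earlier work on five-field theories, see \cite{sro19,sro20,frs}. Second-order systems that satisfy (D) are covered by \cite{sro24} for $s>5/2$ and small $\cL$.

\begin{rem}
We do not claim that the lower bounds on $s$ are optimal. For $m\ge1$, Theorem \ref{T2} leaves open the cases in which no mode grows but one of (M1)--(M3) fails.
\end{rem}

Secs.\ 2 and 3 analyze the symbol in the moving frame, Sec.\ 4 proves stability, and Sec.\ 5 proves the converse statements. We write $\|\cdot\|_l$ for the $H^l$ norm, $\|\cdot\|_\infty$ for the $L^\infty$ norm and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The relation $f\asymp g$ means that $f$ is $g$ times a factor between two positive constants.

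\section{Hyperbolicity}
In this section we assume only (H) and $b_{\max}|V|<1$. We index by $j$ the \emph{families}: one for each distinct longitudinal speed, and two shear families with speeds $\pm\sqrt{\eta/\mu}$. Family $j$ has speed $b_j$ and multiplicity $m_j$. By (H), $b_j$ depends smoothly on the state. A shear speed is allowed to cross a longitudinal one.

The symbol at a homogeneous state with $u=\Gamma(1,V)$ is $L(\lambda,\xi)=A^\beta\zeta_\beta-B^{\beta\delta}\zeta_\beta\zeta_\delta$, $\zeta=(\lambda,i\xi)$. Up to invertible factors that depend smoothly on the state alone, it equals $L'(\lambda',\xi')$, where
\begin{equation}\label{boost}
\lambda'=\Gamma(\lambda+iV\cdot\xi),\qquad
\xi'=\xi+\frac{\Gamma^2}{\Gamma+1}(V\cdot\xi)V-i\Gamma\lambda V .
\end{equation}
By analyticity, \eqref{split} persists for complex $\xi'$ with $k'^2=\xi'\cdot\xi'\neq0$. The principal part has determinant $c\prod_j(\lambda'-ib_jk')^{m_j}$ with $c\ne0$. At $(\lambda,\xi)=(1,0)$ this is
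\begin{equation}\label{nonchar}
c\prod_j\big(\Gamma(1-b_j|V|)\big)^{m_j}\ne0 .
\end{equation}

\begin{lemma}\label{phase}
Let $|b||V|<1$ and $\xi\in\R^3\setminus\{0\}$. There is exactly one real $\varphi$ such that $\lambda=i\varphi$ solves $\lambda'=ib|\xi'|$. This solution is simple and has $\xi'\neq0$. It is smooth in $(b,V,\xi)$, homogeneous of degree one in $\xi$, and different for different $b$. If $b\ne0$, the Hessian $\partial_\xi^2\varphi$ has rank two.
\end{lemma}

\begin{proof}
The function $\varphi\mapsto\Gamma(\varphi+V\cdot\xi)-b|\xi'|$ has slope at least $\Gamma(1-|b||V|)>0$. At its zero, $\xi'=0$ would give $\lambda'=0$ and thus $\xi=0$. This proves all claims but the last. For $b\ne0$, the solutions for $b$ and $-b$ are the two distinct roots of the homogeneous quadratic equation $\lambda'^2+b^2\xi'\cdot\xi'=0$. Hence $\varphi$ is a linear form plus or minus the square root of a positive definite quadratic form.
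\end{proof}

We write $\varphi_j$ for the function that belongs to $b_j$.

Next we reduce \eqref{gen} to first order in time. By \eqref{nonchar}, there are local coordinates $v$ for $\psi$, with $v=0$ at $\bar\psi$, whose last $n-n'$ components are those of $F^0(\psi)-F^0(\bar\psi)$. For \eqref{model} we take $v=\psi-\bar\psi$. Let $w$ consist of the first $n'$ components of $F^0(\psi)-F^0(\bar\psi)-B^{0\delta}(\psi)\partial_\delta\psi$. Again by \eqref{nonchar}, this definition and the $n-n'$ first-order equations can be solved for $v_t$. So near $\bar\psi$, \eqref{gen} is equivalent to
\begin{equation}\label{vw}
v_t=\mathsf K_0(v)W,\qquad w_t=\sum_{i=1}^3\partial_i(\mathsf K_i(v)W),\qquad W=(v,\nabla v,w),
\end{equation}
with smooth matrices $\mathsf K_\alpha$. For $U=(\langle D\rangle v,w)$ this reads
\begin{equation}\label{U}
U_t=\bar M(D)U+G,\qquad G=\Big(\langle D\rangle G_0,\sum_i\partial_iG_i\Big),\qquad G_\alpha=(\mathsf K_\alpha(v)-\mathsf K_\alpha(0))W .
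\end{equation}
As long as $\|U\|_s$ is small, $s>3/2$, we have $\|U\|_l\asymp\cN_l$ for $0\le l\le s$.

We call the last $n$ components of $U$ \emph{conserved}. Their equations are in divergence form. Hence the conserved rows of $\bar M(0)$ vanish and, for bounded $\xi$,
\begin{equation}\label{Ghat}
|\hat G(\xi)|\le C\|U\|_0^2,\qquad|\hat G_{\rm cons}(\xi)|\le C|\xi|\,\|U\|_0^2 .
\end{equation}

Let $M(v,\xi)$ be the symbol, in the variable $U$, of the linearization of \eqref{vw} at the homogeneous state with coordinate $v$. A bar denotes evaluation at $v=0$.

\begin{lemma}\label{proj}
For small $v$ and large $|\xi|$ there are complementary projections $\Pi_j(v,\xi)$ of ranks $m_j$ that commute with $M$. The matrices $\Pi_j$ and $(M-i\varphi_j)\Pi_j$ are smooth functions of $z=(v,\xi/|\xi|,1/|\xi|)$ up to $1/|\xi|=0$, and hence symbols of order zero. The eigenvalues of $M$ on the range of $\Pi_j$ are, via \eqref{boost}, zeros of $D_\perp$ for a shear family and of $D_\parallel$ otherwise.
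\end{lemma}

\begin{proof}
Dividing $(\lambda,\xi)$ by $|\xi|$ amounts to multiplying the first $n'$ rows of the $A^\beta$ by $\varepsilon=1/|\xi|$. In this proof, $L'$ and $D_\perp$ refer to the system so modified. They reduce to their principal parts at $\varepsilon=0$. The matrix $\tilde M=M/|\xi|$ is smooth in $z$. Eliminating $w$ by row and column operations gives
\begin{equation}\label{XDY}
\lambda-\tilde M=\mathcal X\mathcal D\mathcal Y,\qquad\mathcal D=L'(\lambda',\xi')\oplus I_{n'},
\end{equation}
where $\mathcal X,\mathcal Y$ are invertible, polynomial in $\lambda$ and smooth in $z$. By (H) and Lemma \ref{phase}, $\tilde M$ is diagonalizable at $\varepsilon=0$, with eigenvalues $i\varphi_j(v,\xi/|\xi|)$.

Group the families by their speed at $v=0$. Each group has a smooth Riesz projection $\Pi$. If the group consists of one family, this is $\Pi_j$.

Otherwise it consists of one shear and one longitudinal family. Let $\lambda_\perp(z)$ be the corresponding zero of $D_\perp$, regarded as a function of $\lambda$. It is simple, hence smooth. Near it $\xi'\cdot\xi'\ne0$, so the projection $e$ onto the transversal block of $\mathcal D$ is smooth in $(\lambda,z)$, and $e\mathcal D=\mathcal De=D_\perp e$. Differentiate \eqref{XDY} in $\lambda$ at $\lambda_\perp$, and multiply by $e\mathcal X^{-1}$ from the left and by $\mathcal Y^{-1}e$ from the right. This gives $e\mathcal X^{-1}\mathcal Y^{-1}e=(\partial_\lambda D_\perp)e$. Therefore
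$$
\Pi_\perp=(\partial_\lambda D_\perp)^{-1}\mathcal Y^{-1}e\mathcal X^{-1}\big|_{\lambda=\lambda_\perp}
$$
is a smooth projection of rank two with $\tilde M\Pi_\perp=\Pi_\perp\tilde M=\lambda_\perp\Pi_\perp$. We assign $\Pi_\perp$ to the shear family and $\Pi-\Pi_\perp$ to the longitudinal one.

Taking determinants in \eqref{XDY} identifies the eigenvalues on the ranges. Finally, $(\tilde M-i\varphi_j/|\xi|)\Pi_j$ vanishes at $\varepsilon=0$ by diagonalizability, so it is $\varepsilon$ times a smooth function.
\end{proof}

\section{Dissipativity}
We begin with the barotropic models in the rest frame. For types (i) and (ii), the criterion for mode decay is contained in \cite[Sec.\ 3]{fs25}; see also \cite{bem19}. In addition we need the exact orders of damping.

\begin{lemma}\label{rest}
Let \eqref{model} be hyperbolic near $\bar\theta$. Then (H) holds, with longitudinal speeds $\pm\sqrt{\beta_1},\pm\sqrt{\beta_2}$.

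(a) If $\Delta_1<0$ or $\Delta_2<0$, some mode grows. If $\Delta_1=\Delta_2=0$, then $c_s\le b_{\max}$ and $\lambda=\pm ic_sk$ are zeros of $D_\parallel$.

(b) Under (S), (M1) holds and $c_s\le b_{\max}$. As $k\to0$, the two sound modes satisfy $\re\lambda\asymp-k^r$, with $r=4$ in case (S2) and $r=2$ otherwise. As $k\to\infty$, all modes satisfy $\re\lambda\asymp-1$, except that in case (S3) two simple families of non-zero speed have $\re\lambda\asymp-k^{-2}$.
\end{lemma}

\begin{proof}
In terms of the relative temperature perturbation and the longitudinal velocity,
$$
L_\parallel=\begin{pmatrix}\kappa\lambda^2-\nu k^2+c_s^{-2}\lambda&ik((\tau+\mu)\lambda+1)\\ ik((\omega+\nu)\lambda+1)&\mu\lambda^2-\sigma k^2+\lambda\end{pmatrix}.
$$
With $a=\kappa+c_s^{-2}\mu$, its determinant is
\begin{equation}\label{disp}
D_\parallel=\kappa\mu(\lambda^2+\beta_1k^2)(\lambda^2+\beta_2k^2)+a\lambda(\lambda^2+\beta_*k^2)+c_s^{-2}(\lambda^2+c_s^2k^2).
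\end{equation}
The speeds are simple in type (i). In types (ii) and (iii), the principal part of $L_\parallel$ vanishes at the double ones. This gives (H). In type (ii), $\beta_1=\beta_2=\beta_*=-\sigma/\mu$.

Write $D_\parallel=\sum a_i\lambda^i$, with roots $\lambda_1,\dots,\lambda_4$. By Orlando's formula \cite[Ch.\ XV]{gant} and \eqref{disp},
\begin{equation}\label{orl}
a_4^3\prod_{i<i'}(\lambda_i+\lambda_{i'})=a_1a_2a_3-a_1^2a_4-a_3^2a_0=a^2k^2\big(c_s^{-2}\Delta_1+\kappa\mu\Delta_2k^2\big).
\end{equation}
The left side is non-negative if all $\re\lambda_i\le0$, which proves the first claim in (a). If $\Delta_1=\Delta_2=0$, then $c_s^2=\beta_*\in\{\beta_1,\beta_2\}$, and $\lambda^2+c_s^2k^2$ divides \eqref{disp}.

Under (S) we have $c_s^2\le\beta_*\le\beta_2$. For $k\neq0$, all $a_i$ and \eqref{orl} are positive, so the Routh--Hurwitz criterion applies. At $k=0$ the non-zero roots are $-c_s^{-2}/\kappa$ and $-1/\mu$. This proves (M1).

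As $k\to0$, all factors on the left of \eqref{orl} have non-zero limits, except for the sum $2\re\lambda$ of the two sound modes $\pm ic_sk+O(k^2)$. This gives $r$.

Now let $k\to\infty$. The shear modes have $\re\lambda=-1/(2\mu)$. In type (ii), put $\lambda=\pm i\sqrt{\beta_*}\,k+z$. Then $-D_\parallel/k^2$ tends to $4\kappa\mu\beta_*z^2+2a\beta_*z+c_s^{-2}\Delta_1$, whose roots have negative real parts. In types (i) and (iii), let $x_1,x_2<0$ be the sums of the two roots that belong to $\beta_1$ and $\beta_2$, respectively. The other four factors in \eqref{orl} have modulus $\asymp k$, so
$$
x_1x_2\asymp\Delta_2+\Delta_1k^{-2},\qquad x_1+x_2=-a/(\kappa\mu).
$$
If $\beta_i>0$, then $x_i=2\re\lambda$ for both roots of the pair. If $\beta_1=0$, the two corresponding roots tend to those of $\kappa\mu\beta_2\lambda^2+a\beta_*\lambda+1$, which have negative real parts. The claim follows.
\end{proof}

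We return to \eqref{gen} in the moving frame and describe $\bar M(\xi)$ for small $\xi$, assuming $c_s|V|<1$. Then $A^0$ is invertible, as in \eqref{nonchar}. Since $\det L(\lambda,0)=\lambda^n\det(A^0-\lambda B^{00})$ and the conserved rows of $\bar M(0)$ vanish, $0$ is a semi-simple eigenvalue of $\bar M(0)$ of multiplicity $n$. Let $Q(\xi)$ be the Riesz projection for the $n$ small eigenvalues. $Q(0)$ annihilates exactly the vectors whose conserved components vanish. Its range consists of the constant solutions of the linearized system, and these are determined by their $v$-components.

With the conserved components as coordinates on the range of $Q(\xi)$, $\bar M(\xi)$ acts there as $-i\sum_{\alpha=1}^3\xi_\alpha A^\alpha(A^0)^{-1}+O(|\xi|^2)$. By Lemma \ref{phase} with $b=0,\pm c_s$, the leading term has three distinct semi-simple eigenvalues $i\varphi$. Hence
\begin{equation}\label{Q}
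Q=Q_-+Q_0+Q_+,\qquad(\bar M-i\varphi)Q_\bullet=O(|\xi|^2).
\end{equation}
The projections $Q_\bullet$ commute with $\bar M$ and are smooth in $(|\xi|,\xi/|\xi|)$ up to $|\xi|=0$. The acoustic ones, $Q_\pm$, have rank one.

The next lemma transfers information from the rest frame. Part (a) is a case of G\aa rding's theorem \cite{gar}; cf.\ \cite{bem22,gav} for relativistic fluids. Part (b) is the quantitative version that we need.

\begin{lemma}\label{transfer}
Assume (H) and $b_{\max}|V|<1$.

(a) $\det L$ has a zero with $\xi$ real and $\re\lambda>0$ if and only if $\det L'$ has one. The same holds for zeros $(\lambda,\xi)\neq0$ with $\xi$ real and $\re\lambda=0$.

(b) Let $|\xi|$ be large and $\lambda$ an eigenvalue of $\bar M(\xi)$ in family $j$. Then $\re\lambda\asymp\re\lambda_*(k)$ for some real $k\asymp|\xi|$ and some rest-frame mode $\lambda_*(k)$ of the same family. If $c_s|V|<1$, the same holds for small $\xi$ and each of the three groups in \eqref{Q}.
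\end{lemma}

\begin{proof}
(a) The second claim is clear from \eqref{boost}. Regard $\det L'$ as a polynomial $\mathsf P$ in $(\lambda',i\xi')$. Absence of growing modes means that $\mathsf P(\lambda\mathbf n+i\zeta)\ne0$ for $\re\lambda>0$ and $\zeta\in\R^4$, with $\mathbf n=(1,0)$ in the rest frame and $\mathbf n=(1,V)$ in the moving frame. Suppose this holds for one of the two vectors, $\mathbf n$, and fix $\epsilon>0$ and $\zeta$. Let $\tilde{\mathbf n}$ run along the segment from $\mathbf n$ to the other vector. The polynomial $\lambda\mapsto\mathsf P(\epsilon\mathbf n+i\zeta+\lambda\tilde{\mathbf n})$ keeps its degree, by \eqref{nonchar}, and never has an imaginary zero. So its zeros stay in the left half-plane. Now let $\epsilon\to0$.

(b) Let $b$ be the speed of the family or group. In the limit considered, $\lambda=i\varphi(\xi)+o(|\xi|)$ uniformly in the direction. By Lemma \ref{phase}, $k'=(\xi'\cdot\xi')^{1/2}$ therefore satisfies
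$$
k:=\re k'\asymp|\xi|,\qquad\im k'=o(k),\qquad\lambda'/k'\to ib .
$$
Thus $\lambda'=\lambda_*(k')$ for one of the finitely many Puiseux branches $\lambda_*(k)=ibk+o(k)$ of zeros of $D_\parallel$ or $D_\perp$. These are holomorphic in the relevant end of a sector around the positive axis, with derivative $ib+o(1)$. By \eqref{boost}, $\re\lambda'=\Gamma\re\lambda$ and
$$
2(\im k')^2=|\xi'\cdot\xi'|-\re(\xi'\cdot\xi')\le2|\im\xi'|^2=2\Gamma^2|V|^2(\re\lambda)^2 .
$$
Consequently
$$
|\Gamma\re\lambda-\re\lambda_*(k)|\le|\lambda_*(k')-\lambda_*(k)|\le(|b||V|+o(1))\,\Gamma|\re\lambda| ,
$$
and $|b||V|<1$ gives the claim.
\end{proof}

From now until the end of Sec.\ 4 we are in the situation of Theorem \ref{T1}(a) or \ref{T2}(a). We set $(r,q)=(2,0),(4,0),(2,2)$ in cases (S1), (S2), (S3), and $r=2$ for Theorem \ref{T2}. We put $q_j=0$ if family $j$ has $\re\lambda\le-c$ for large $k$. Otherwise we put $q_j=q$ and call the family \emph{weak}. Weak families are simple.

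\begin{lemma}\label{lin}
(a) For bounded $\xi$ and all $t\ge0$,
$$
|e^{t\bar M(\xi)}|\le Ce^{-c|\xi|^rt},\qquad|e^{t\bar M(\xi)}\hat G(\xi)|\le C\big(|\xi|e^{-c|\xi|^rt}+e^{-ct}\big)\|U\|_0^2 .
$$
(b) For large $|\xi|$ there are symbols $E_j(\xi)$ and $H_j(\xi)=H_j(\xi)^*\ge cI$ of order zero such that
$$
\bar M\bar\Pi_j=(i\bar\varphi_j+E_j)\bar\Pi_j,\qquad H_jE_j+E_j^*H_j\le-c|\xi|^{-q_j}I .
$$
For weak families $E_j$ is scalar. In particular, $|e^{t\bar M}\bar\Pi_j|\le C\exp(-c|\xi|^{-q_j}t)$.
\end{lemma}

\begin{proof}
A bounded set of matrices $E$ with spectra in $\{\re\lambda\le-2c\}$ satisfies $|e^{tE}|\le Ce^{-ct}$. We use this repeatedly.

(a) By Lemma \ref{transfer}(a), it applies to $\bar M(\xi)$ on compact sets of $\xi\ne0$, and on the range of $I-Q(\xi)$ for small $\xi$. By Lemma \ref{transfer}(b), it applies to $|\xi|^{-2}(\bar M-i\varphi)$ on the range of $Q_0$. (For \eqref{model} this group contains only shear modes.) The acoustic blocks are scalar, with $\re\lambda\le-c|\xi|^r$. This proves the first bound. The second follows because $|Q(\xi)\hat G|\le C|\xi|\|U\|_0^2$ by \eqref{Ghat}.

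(b) For a weak family with eigenvalue $\lambda$, take $E_j=\lambda-i\bar\varphi_j$ and $H_j=I$. Otherwise take $E_j=(\bar M-i\bar\varphi_j)\bar\Pi_j-(I-\bar\Pi_j)$ and $H_j=\int_0^\infty e^{tE_j^*}e^{tE_j}dt$. In both cases Lemmas \ref{proj} and \ref{transfer}(b) give the claim.
\end{proof}

\section{Stability}
As in \cite{sro24}, we treat high frequencies by para-differential calculus. Here we do so separately for each family and each dyadic shell. Let $\fa=\|W\|_\infty$. It controls $v$, $\nabla v$ and $v_t$, and $\fa\le C\|U\|_s$ for $s>3/2$.

For a symbol $f(v,\xi)$ that is smooth in $v$, let $T_f$ be the para-differential operator with symbol $f(v(x),\xi)$, normalized so that $T_f=f(D)$ if $f$ does not depend on $v$. We use the following standard facts \cite[Chs.\ 5, 6]{met}, for small $\fa$. $T_f$ changes large frequencies by at most a fixed factor. If $f,g$ have orders $d,d'$, then
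$$
T_f-f(0,D),\qquad T_fT_g-T_{fg},\qquad T_f^*-T_{f^*}
$$
have orders $d$, $d+d'-1$ and $d-1$ on the Sobolev scale, with norms $O(\fa)$, uniformly for bounded sets of symbols. If $g=g(v)$ and $g(0)=0$, then
\begin{equation}\label{para}
\|g(v)W-T_gW\|_{l+1}\le C\fa\|v\|_{l+1}\quad(l\ge0),\qquad\|g(v)Z-T_gZ\|_1\le C\fa\|Z\|_0 .
\end{equation}

We cut off all $\Pi_j$ by the same function of $\xi$, equal to one for large $|\xi|$, modify $\varphi_j$ and $E_j$ smoothly for bounded $\xi$, and set $Y_j=T_{\Pi_j}U$. Let $P_N$ be the Littlewood--Paley projections for dyadic $N\ge N_0$, with $N_0$ large, and let $U^\flat=U-\sum_NP_NU$. Then $P_NU=\sum_jP_NY_j$.

\begin{lemma}\label{energy}
Let $s>3/2$.

(a) Let $U$ be a solution of \eqref{U} that is small in $L^\infty([0,T],H^s)$. There are $\varrho_N(t)\ge0$ with
\begin{equation}\label{rho}
\Big(\sum_NN^{2l}\varrho_N^2\Big)^{1/2}\le C\fa\|U\|_l\quad(0\le l\le s),\qquad\|P_N(Y_j-\bar\Pi_j(D)U)\|_0\le\varrho_N,
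\end{equation}
such that, with constants independent of $T$,
\begin{equation}\label{dyad}
\|P_NY_j(t)\|_0\le Ce^{-ctN^{-q_j}}\|P_NY_j(0)\|_0+C\int_0^te^{-c(t-t')N^{-q_j}}\varrho_N(t')\,dt' .
\end{equation}

(b) Assume only (H) and $b_{\max}|V|<1$. Small data $U_0\in H^s$ have a unique solution in $C^0([0,1],H^s)$, and $\|U(t)\|_s\le C\|U_0\|_s$.
\end{lemma}

\begin{proof}
(a) Let $\mathcal R$ denote any term with $\|\mathcal R\|_l\le C\fa\|U\|_l$ for $0\le l\le s$. Symbols of order zero that vanish at $v=0$ produce such terms. So \eqref{U} and \eqref{para} give $U_t=T_MU+\mathcal R$. By Lemmas \ref{proj} and \ref{lin}, $\Pi_jM-(i\varphi_j+E_j)\Pi_j$ is a symbol of that kind. Since $|v_t|\le C\fa$, we obtain
\begin{equation}\label{Y}
\partial_tY_j=iT_{\varphi_j}Y_j+E_j(D)Y_j+\mathcal R .
\end{equation}
Put $Z=H_j^{1/2}(D)P_NY_j$. As $\varphi_j$ is scalar, the $L^2$ norm of $[H_j^{1/2}(D)P_N,T_{\varphi_j}]Y_j$ is at most $C\fa$ times that of the part of $Y_j$ with $|\xi|\asymp N$. As $\varphi_j$ is real, $\re\langle iT_{\varphi_j}Z,Z\rangle\le C\fa\|Z\|_0^2$. Hence
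$$
\tfrac12\tfrac d{dt}\|Z\|_0^2+cN^{-q_j}\|Z\|_0^2\le\varrho_N\|Z\|_0
$$
with $\varrho_N$ satisfying the first bound in \eqref{rho}. This gives \eqref{dyad}. Since $Y_j-\bar\Pi_j(D)U=\mathcal R$, we may enlarge $\varrho_N$ to get the second bound.

(b) We follow the usual scheme for symmetrizable systems \cite[Ch.\ 5]{tay}. Equation \eqref{Y} holds without any dissipativity, with $E_j=(\bar M-i\bar\varphi_j)\bar\Pi_j$. So
$$
\mathcal E_l=\sum_j\|T_{\Pi_j}U\|_l^2+\|U\|_{l-1}^2\asymp\|U\|_l^2
$$
satisfies $\mathcal E_l'\le C\mathcal E_l$. Consider the Friedrichs approximations $U_t=J\mathcal F(JU)$, where $\mathcal F$ is the right side of \eqref{U} and $J$ is a mollifier with real symbol. They satisfy the same estimate uniformly, since $M$ is merely multiplied by the symbol of $J^2$. By compactness there is a solution in $L^\infty H^s\cap{\rm Lip}\,H^{s-1}$. It satisfies \eqref{dyad} with the exponentials replaced by constants. Thus $\sum_NN^{2s}\sup_t\|P_NU\|_0^2<\infty$, which gives continuity in $H^s$.

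The difference $Z$ of two solutions satisfies $\|Z_t-T_MZ\|_0\le C\|Z\|_0$, by the second bound in \eqref{para} and $H^s\cdot H^1\subset H^1$. The estimate for $\mathcal E_0$, applied to $Z$, gives uniqueness.
\end{proof}

By (b), global existence follows once $\|U\|_s$ is shown to remain small. Let $\delta_0=\cN_s(0)+\cL$. Up to quadratic terms, which lie in $L^1$, $v$ and $w$ are linear in $\psi-\bar\psi$ and its first derivatives. So if $\cL<\infty$, then $\hat U_0$ is continuous and $|\hat U_0(\xi)|\le C\delta_0$ for bounded $\xi$.

\begin{proof}[Proof of Theorems \ref{T1}(a) and \ref{T2}(a) for $q=0$]
We use Duhamel's formula and Lemma \ref{lin}(a) for $U^\flat$, and \eqref{dyad} for the remainder. This gives
\begin{equation}\label{master}
\|U(t)\|_s\le C\ell(t)+C\int_0^t(1+t-t')^{-\frac5{2r}}\|U(t')\|_s^2\,dt',
\end{equation}
where $\ell(t)=\|e^{-c\min\{1,|\xi|^r\}t}\langle\xi\rangle^s\hat U_0\|_{L^2}$. Clearly $\ell(t)\le\|U_0\|_s$, $\ell(t)\to0$, and $\ell(t)\le C\delta_0(1+t)^{-\rho}$ with $\rho=3/(2r)$. Let $X(T)=\sup_{t\le T}(1+t)^\rho\|U(t)\|_s$.

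If $r=2$, the kernel in \eqref{master} is integrable. So for small $\|U_0\|_s$, a continuity argument gives $\|U(t)\|_s\le C\|U_0\|_s$ for all $t$. Then \eqref{master} yields
$$
\limsup_{t\to\infty}\|U\|_s\le C\|U_0\|_s\limsup_{t\to\infty}\|U\|_s,\qquad X\le C\delta_0+C\|U_0\|_sX .
$$
Hence $\|U(t)\|_s\to0$ and $X\le C\delta_0$, whatever the size of $\cL$.

If $r=4$, we use $\int_0^t(1+t-t')^{-5/8}(1+t')^{-3/4}dt'\le C(1+t)^{-3/8}$. It gives $X\le C(\delta_0+X^2)$, and so $X\le C\delta_0$ for small $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a) for $q>0$]
Let $l=s-3q/4$ and
\begin{equation}\label{X}
X(T)=\sup_{t\le T}\big(\|U\|_s+(1+t)^{3/4}\|U\|_l\big)+\int_0^T\fa\,dt,\qquad\delta_1=\delta_0+X^2 .
\end{equation}
It suffices to show that $X\le C\delta_1$ as long as $X$ is small.

We have $\|U\|_0^2\le X^2(1+t)^{-3/2}$. On a ball, the $L^2$ and $L^1$ norms of $|\xi|e^{-c|\xi|^2t}$ are $O((1+t)^{-5/4})$ and $O((1+t)^{-2})$. So Lemma \ref{lin}(a) gives
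\begin{equation}\label{low}
\|U^\flat\|_s\le C\delta_1(1+t)^{-3/4},\qquad\|\hat U^\flat\|_{L^1}\le C\delta_1(1+t)^{-3/2}.
\end{equation}
By \eqref{rho}, \eqref{dyad} and Minkowski's inequality, $\|U\|_s\le C\delta_1$.

Next, use $e^{-ctN^{-q}}\le CN^{3q/4}(1+t)^{-3/4}$ in \eqref{dyad}, both for the initial term and for $t'\le t/2$. This yields
$$
\|U(t)\|_l\le C\delta_1(1+t)^{-3/4}+C\int_{t/2}^t\fa\|U\|_l\,dt'\le C\delta_1(1+t)^{-3/4}.
$$
So far we have used only $s>3/2$ and $l\ge0$.

Integrating \eqref{dyad} in time and using \eqref{rho} and Bernstein's inequality, we find
\begin{equation}\label{bern}
\int_0^T\|\bar\Pi_j(D)P_NU\|_\infty\,dt\le CN^{3/2+q_j-s}\delta_1 .
\end{equation}
Since $\fa\le C\|\hat U^\flat\|_{L^1}+C\sum_N\|P_NU\|_\infty$ and $s>3/2+q$, this gives $\int_0^T\fa\,dt\le C\delta_1$. Hence $X\le C\delta_0$ for all $T$. Finally, $\|U(t)\|_s\to0$ by \eqref{low}, \eqref{dyad} and dominated convergence.
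\end{proof}

In case (S3) this argument needs $s>7/2$. To reach $s>2$, we replace Bernstein's inequality for the weak families by dispersion. The use of time intervals whose length depends on the frequency goes back to Bahouri and Chemin \cite{bc} and Tataru \cite{tat}.

\begin{lemma}\label{str}
In case (S3), let $j$ be weak, $\epsilon>0$ and $0<h\le N^2$. Then
\begin{align}
\int_0^h\|e^{t\bar M(D)}\bar\Pi_j(D)P_Nf\|_\infty\,dt&\le C_\epsilon N^{1+\epsilon}h^{1/2}\|P_Nf\|_0,\label{s1}\\
\int_0^\infty(1+tN^{-2})\|e^{t\bar M(D)}P_Nf\|_\infty\,dt&\le C_\epsilon N^{2+\epsilon}\|P_Nf\|_0 .\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Phi=\bar\varphi_j+\im E_j$. As $N\to\infty$, $N^{-1}\Phi(N\xi)$ tends to $\bar\varphi_j(\xi)$ in $C^\infty$ on annuli. The Hessian of $\bar\varphi_j$ has rank two, by Lemmas \ref{phase} and \ref{rest}. By stationary phase in two variables, the kernel of $e^{it\Phi(D)}$, smoothly localized to $|\xi|\asymp N\ge N_0$, is thus bounded by $CN^3(1+N|t|)^{-1}$. The $TT^*$ argument and Young's inequality in $t$ give
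$$
\|e^{it\Phi(D)}P_Nf\|_{L^2([0,N^2],L^\infty)}\le CN(\log N)^{1/2}\|P_Nf\|_0 .
$$
Write $e^{t\re E_j}=1+\int_0^t(\re E_j)e^{t'\re E_j}dt'$. The integrand is a multiplier bounded by $C/(1+t')$. So by Minkowski's inequality, including the damping costs at most another factor $\log N$. The Cauchy--Schwarz inequality now gives \eqref{s1}.

For \eqref{s2}, apply \eqref{s1} on the intervals $[iN^2,(i+1)N^2]$, $i=0,1,\dots$. At their left ends, the $L^2$ norm is at most $Ce^{-ci}\|P_Nf\|_0$. The families that are not weak contribute $O(N^{3/2})$ by Bernstein's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a) in case (S3)]
Choose $\epsilon\in(0,1/2)$ with $s>2+3\epsilon$, and set
$$
\alpha=\tfrac12-\epsilon,\qquad\fb=\|\hat U^\flat\|_{L^1}+\sum_NN^{-1}\|P_NU\|_\infty .
$$
Add $\int_0^T(1+t)^\alpha\fb\,dt$ to $X$ in \eqref{X}. The previous proof still gives \eqref{low} and bounds the supremum in $X$ by $C\delta_1$. It remains to show that
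\begin{equation}\label{goal}
\int_0^T\big(1+N^{-1}(1+t)^\alpha\big)\|P_NU\|_\infty\,dt\le CN^{2+3\epsilon-s}\delta_1 .
\end{equation}
Indeed, summing \eqref{goal} over $N$ and using \eqref{low} with $\alpha<1/2$ bounds both integrals in $X$ by $C\delta_1$, and the proof ends as before. Below, all time intervals are intersected with $[0,T]$.

For $g(0)=0$, Bony's decomposition gives
$$
\|g(v)W\|_s\le C\big(\|v\|_\infty\|W\|_s+\|W\|_{B^{-1}_{\infty,\infty}}\|v\|_{s+1}\big)\le C\fb\|U\|_s .
$$
Hence
\begin{equation}\label{src}
\|P_NU\|_0\le CN^{-s}\delta_1,\qquad\|P_NG\|_0\le CN^{1-s}\fb\,\delta_1 .
\end{equation}

For $t\ge N^2$ we use Duhamel's formula starting at time $N^2$. Since $t^\alpha\le t'^\alpha(1+(t-t')N^{-2})$ for $t\ge t'\ge N^2$, \eqref{s2} and \eqref{src} give
\begin{equation}\label{late}
\int_{t\ge N^2}t^\alpha\|P_NU\|_\infty\,dt\le CN^{2+\epsilon-s}(N^{2\alpha}+NX)\delta_1\le CN^{3+\epsilon-s}\delta_1 .
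\end{equation}

Now cover $[0,N^2]$ by $[0,1]$ and the dyadic intervals $[h,2h]$, $1\le h\le N^2/2$. On such an interval $I$, of length $h$, we have $\int_I\fb\le Xh^{-\alpha}$. Divide $I$ into $\lceil Nh^{-\alpha}\rceil\le2Nh^{-\alpha}$ subintervals $I'$ with equal integrals of $\fb$, so that $N\int_{I'}\fb\le1$. For weak $j$, Duhamel's formula on $I'$, \eqref{s1} and \eqref{src} give
$$
\int_{I'}\|\bar\Pi_j(D)P_NU\|_\infty\,dt\le CN^{1+\epsilon-s}|I'|^{1/2}\delta_1 .
$$
By the Cauchy--Schwarz inequality, $\sum_{I'\subset I}|I'|^{1/2}\le(2Nh^{1-\alpha})^{1/2}$. The sum of these numbers over all $I$ is $O(N^{1+\epsilon})$. For the other families we use \eqref{bern} with $q_j=0$. Altogether,
\begin{equation}\label{early}
\int_{t\le N^2}\|P_NU\|_\infty\,dt\le CN^{2+2\epsilon-s}\delta_1 .
\end{equation}
The weight in \eqref{goal} is $O(1)$ for $t\le N^2$ and $O(N^{2\epsilon-1}t^\alpha)$ for $t\ge N^2$. So \eqref{late} and \eqref{early} imply \eqref{goal}.
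\end{proof}

\section{Sharpness and instability}
Estimates of the form \eqref{stab} or \eqref{decay} pass to the linearized system. To see this, multiply a fixed Schwartz perturbation of the data by $\epsilon$, and let $f=\lim_{\epsilon\to0}U(0)/\epsilon$. By \eqref{Ghat}, $\hat G=O(\epsilon^2)$ for bounded $\xi$. So $\hat U(t)/\epsilon\to e^{t\bar M}\hat f$ locally uniformly, and Fatou's lemma applies. The linear estimates then also hold for complex $f$.

\begin{proof}[Proof of the necessity of (S)]
If (S) fails, Lemmas \ref{phase}, \ref{rest}(a) and \ref{transfer}(a) show that $\bar M(\xi)$ has an eigenvalue with $\re\lambda\ge0$ for all $\xi$ in some ball. There $|e^{t\bar M(\xi)}|\ge1$. But the second estimate in \eqref{stab}, applied with $\hat f$ equal to each basis vector on this ball, would force the integral of $|e^{t\bar M(\xi)}|^2$ over the ball to tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
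By assumption $\hat w(0,0)\neq0$, so $Q(0)\hat U_0(0)\ne0$. In the limit $|\xi|\to0$, the range of $Q_0$ consists of the constant perturbations that leave $\theta$ unchanged and whose rest-frame velocity is orthogonal to $\xi'$. As the direction of $\xi$ varies, $\xi'$ takes all directions, so these ranges have trivial intersection. Hence, for one of the two signs, $|Q_\pm\hat U_0(\xi)|\ge c$ for all small $\xi$ in an open cone.

Let $\xi$ lie in this cone with $|\xi|\le\epsilon t^{-1/r}$, where $\epsilon\le1$ and $t$ is large. By Lemmas \ref{rest} and \ref{transfer}, the acoustic eigenvalues satisfy $\re\lambda\ge-C|\xi|^r$. So $|Qe^{t\bar M}\hat U_0|\ge c$, while $(I-Q)e^{t\bar M}\hat U_0=O(e^{-ct})$. As the $v$-component determines the vectors in the range of $Q$, the $v$-component of $e^{t\bar M}\hat U_0$ has modulus at least some $c'>0$ independent of $\epsilon$. By Lemma \ref{lin}(a) and \eqref{decay},
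$$
|\hat U(t,\xi)-e^{t\bar M}\hat U_0|\le C|\xi|\int_0^t(1+t')^{-3/r}dt'+o(1)\le C\epsilon+o(1)
$$
for $r=2$ and $r=4$. For small $\epsilon$ it follows that $|\hat v(t,\xi)|\ge c'/2$ on a set of measure $\asymp t^{-3/r}=t^{-2\rho}$. This proves the lower bound.

In case (S3), let $j$ be weak and take $\hat f(\xi)=\phi(\xi-\xi_0)e$. Here $\phi$ is a fixed bump function, $|\xi_0|=N$, and $e$ is a unit vector in the range of $\bar\Pi_j(\xi_0)$. The corresponding data of the linearized system have $\cN_s(0)+\cL\le CN^s$. Since $\re E_j\ge-CN^{-2}$, we have $\|e^{t\bar M(D)}f\|_l\ge cN^l$ at $t=N^2$. Thus \eqref{decay} implies $N^l\le CN^{s-3/2}$ for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}(c) and \ref{T2}(b)]
By Lemma \ref{rest}(a) it suffices to prove Theorem \ref{T2}(b). We use a bootstrap of the kind found in \cite{fsv}.

Let $\Lambda$ be the supremum of the real parts of the eigenvalues of all $\bar M(\xi)$. It is finite by Lemma \ref{proj} and positive by Lemma \ref{transfer}(a). Apply Schur's triangular form to $\bar M(\xi)$ for bounded $\xi$, and to $\bar M-i\bar\varphi_j$ on the range of $\bar\Pi_j$ for large $\xi$. This gives
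$$
|e^{t\bar M(\xi)}|\le C(1+t)^{2n}e^{\Lambda t}.
$$

The eigenvalues of $(\bar M-i\bar\varphi_j)\bar\Pi_j$ are H\"older continuous in $(\xi/|\xi|,1/|\xi|)$ up to $1/|\xi|=0$. So for large $T$ there is $\xi_T$, $|\xi_T|\le T^C$, such that $\bar M(\xi_T)$ has an eigenvalue with real part at least $\Lambda-1/T$. Let $\hat f$ be a corresponding eigenvector times a bump function of radius $T^{-4n-2}$ around $\xi_T$, with $\|f\|_0=1$. As $\bar M$ is Lipschitz, Duhamel's formula gives $|e^{t\bar M(\xi)}-e^{t\bar M(\xi_T)}|\le CT^{-1}e^{\Lambda t}$ on the support, for $t\le T$. After replacing $f$ by its real or imaginary part, we therefore have
$$
\|e^{t\bar M(D)}f\|_0\le2e^{\Lambda t}\quad(t\le T),\qquad\|e^{T\bar M(D)}f\|_0\ge\tfrac18e^{\Lambda T}.
$$
Every Schwartz seminorm of $f$ grows at most polynomially in $T$. So for fixed $\epsilon$, the data $U_0=\epsilon e^{-\Lambda T}f$ tend to zero in the Schwartz space as $T\to\infty$.

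Suppose that $\|U\|_s$ stays below the threshold of Lemma \ref{energy}(b) up to time $T$. Fix $s'\in(3/2,s)$ and $\vartheta=1-s'/s$. By interpolation,
$$
\|G\|_0\le C\|v\|_1\|W\|_{s'}\le C\|U\|_0^{1+\vartheta}.
$$
Put $y(t)=\epsilon e^{\Lambda(t-T)}$. As long as $\|U\|_0\le3y$, Duhamel's formula gives
$$
\|U(t)-e^{t\bar M(D)}U_0\|_0\le C\int_0^t(1+t-t')^{2n}e^{\Lambda(t-t')}y(t')^{1+\vartheta}dt'\le Cy(t)^{1+\vartheta}.
$$
Choose $\epsilon$, independently of $T$, such that $C\epsilon^\vartheta\le1/16$. Then $\|U\|_0<3y$ persists on $[0,T]$, and $\|U(T)\|_0\ge\epsilon/16$. In either case, $\|U\|_s$ reaches a positive value independent of $T$.
\end{proof}

\section{Causality}
Causality has entered only through the condition $b_{\max}|V|<1$. This condition cannot be relaxed.

\begin{lemma}
Assume (H). If $b_{\max}|V|=1$, the plane $t=0$ is characteristic. If $b_{\max}|V|>1$, the linearization at $\bar\psi$ is not hyperbolic with respect to $t$.
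\end{lemma}

\begin{proof}
With $b=b_{\max}$, the principal determinant contains the factor $\lambda'^2+b^2\xi'\cdot\xi'$. For $\xi\perp V$ this factor equals $\Gamma^2(1-b^2|V|^2)\lambda^2+b^2|\xi|^2$. In the first case it vanishes at $(1,0)$. In the second case it has non-zero real roots $\lambda$ for $\xi\neq0$.
\end{proof}

Thus Theorem \ref{T1} applies to all velocities precisely when the model is causal, and its criterion does not depend on the velocity.

\begin{rem}
Each case of Theorem \ref{T1} occurs for causal models whenever $c_s<1$. Take $\kappa,\mu>0$, $0<\eta\le\mu$ and $0<\beta_1<c_s^2<\beta_2\le1$, and set
$$
\tau=-\mu,\qquad\nu=-\kappa\beta_1,\qquad\sigma=-\mu\beta_2 .
$$
This is a causal model of type (i), and $\beta_*$ takes every real value as $\omega$ varies. The state is nonlinearly stable exactly for $\beta_*\in[c_s^2,\beta_2]$. The interior of this interval is case (S1), the left end point is (S2), and the right end point is (S3).
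\end{rem}

\begin{rem}
Hyperbolicity cannot be omitted either. Take $\beta_1=0$, $c_s^2<\beta_*<\beta_2$ and $V=0$ in the last example. All speeds are at most one, and all modes with $k\ne0$ decay by \eqref{orl}. But $\nu=0\neq\sigma$, so the principal part $M_1$ of $\bar M$ has a Jordan block. Linearize the first estimate in \eqref{stab} and test it on $\hat f=\phi(\xi-N\xi_0)e$, for unit vectors $\xi_0$ and $e$, at time $t'/N$. As $N\to\infty$, it would bound $e^{t'M_1(\xi_0)}$ uniformly in $t'\ge0$. Hence this state is not nonlinearly stable in the sense of \eqref{stab}.
\end{rem}

\end{document}
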